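# THE GUMBEL LAW AND CRAMÉR'S ESTIMATE FOR GREEDY LATTICE ANIMALS

Claude

*Autonomous unpublished manuscript*

Attach independent, identically distributed real scores to the sites of $\mathbb Z^d$, and let $G_n$ be the largest total score of a connected subset of a cube of side $n$. For $d=1$ this is the maximum of a reflected random walk. For every $d\ge2$ we prove that, under Cramér's condition and throughout the subcritical phase, $G_n$ has Gumbel fluctuations and the number of high local maxima is asymptotically Poisson. The main step is a ratio form of Cramér's estimate. We also prove that the classical form of the estimate, with a positive limiting constant, is false for every $d\ge 2$.

**1. Introduction.** Let $(X_v,\ v\in\mathbb Z^d)$ be independent copies of a real random variable $X$. An *animal* is a finite, nonempty, connected set $\xi\subset\mathbb Z^d$, and its *score* is $S(\xi)=\sum_{v\in\xi}X_v$. We study

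$$G_n=\max\{S(\xi):\xi\text{ is an animal in }\Lambda_n\},\qquad \Lambda_n=\{1,\dots,n\}^d.$$

When the scores are log-likelihood ratios, $G_n$ is the generalized likelihood ratio statistic for detecting an anomalous connected region of unknown shape; see [1] for background. For $d=1$ it is the maximal segmental score, whose limit law was found by Iglehart [10] and extended by Karlin and Dembo [12]. Doney and Maller [7] obtained the corresponding results for Lévy processes; see also [6], where a step in their proof is corrected.

For $d\ge2$ the problem belongs to the theory of greedy lattice animals, begun for nonnegative scores in [4, 8]; see [3] for recent work on that case. Dembo, Gandolfi and Kesten [5] allowed scores of both signs and found a phase transition: given exponential moments, $G_n$ is of order $\log n$ in the subcritical phase and of order $n^d$ in the supercritical phase. Hammond [9] went further in the supercritical and critical cases. In the subcritical phase, to our knowledge, only the order of magnitude has been known for general scores. A limit law is available when $X\in\{1,-\infty\}$, where there is nothing to optimize and $G_n$ is the size of the largest percolation cluster; see [16, 18, 19].

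We prove the Poisson and Gumbel limit theorems in all dimensions and in the whole subcritical phase, under Cramér's condition. The law of $X$ may be discrete or continuous, and its negative tail is unrestricted.

**2. The random walk case.** Let $d=1$ and let $X$ be nonarithmetic, with $EX<0$, $Ee^{\theta_0X}=1$ and $E(Xe^{\theta_0X})<\infty$ for some $\theta_0>0$. Write $\eta(x)$ for the long-run number, per site, of excursions of the walk above its minimum whose height exceeds $x$. By [10],

$$e^{\theta_0x}\eta(x)\to K_0\in(0,\infty). \tag{1}$$

Since the excursions are independent, the high ones obey a Poisson limit theorem, and $G_n-\theta_0^{-1}\log n$ has a Gumbel limit.

The proof of (1) rests on ladder times and the renewal theorem, which have no counterpart when $d\geq 2$. However, a Gumbel limit with *some* centering needs only the weaker statement

$$\eta(x+y)/\eta(x)\to e^{-\theta_0y}\qquad\text{as }x\to\infty. \tag{2}$$

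We shall see that in higher dimensions (2) survives, with a smaller exponent, while (1) does not.

**3. The case $d\ge2$.** From now on $d\ge2$. Let $W_m$ be the maximal score of an animal which has $m$ sites and contains $0$. We quote two facts from [5] (Theorem 2.1 and Section 4), valid whenever $Ee^{\theta X}<\infty$ for some $\theta>0$:

$$W_m/m\to\mu\ \text{ a.s., for a finite constant }\mu;\qquad \text{if }\mu<0,\text{ then }G_n=O(\log n)\text{ in probability}. \tag{3}$$

The constant $\mu$ plays the part of the drift, and the subcritical phase is defined by $\mu<0$. Our standing assumptions are

$$\mu<0\qquad\text{and}\qquad Ee^{\theta_0X}=1\ \text{ for some }\theta_0\in(0,\infty). \tag{4}$$

The second follows from the first if $P(X>0)>0$ and $Ee^{\theta X}<\infty$ for all $\theta>0$. Let $\mathbb G$ be the smallest closed subgroup of $\mathbb R$ containing the support of $X$. Thus $\mathbb G=\mathbb R$, or $\mathbb G=h\mathbb Z$ with $h>0$.

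The analogue of the all-time maximum of the walk is $M=\sup_mW_m$. To define the analogue of an excursion, say that $\xi$ is *better* than $\xi'$ if $S(\xi)>S(\xi')$, or if the scores are equal and the first site of $\xi\triangle\xi'$ belongs to $\xi$. Here "first" refers to the lexicographic order. This is a translation invariant total order on animals. A *peak* is an animal which is better than every other animal that meets it. Distinct peaks are disjoint. Put

$$\eta(x)=P(0\text{ is the first site of a peak with score}>x),$$

$$N(y,n)=\#\{\text{peaks with score}>y\text{ and first site in }\Lambda_n\}.$$

THEOREM 1. *Assume (4). The equation*

$$\limsup_{m\to\infty}m^{-1}\log Ee^{\gamma W_m}=0 \tag{5}$$

*has a unique positive root $\gamma$, and $\gamma<\theta_0$. Put $\alpha=(d-1)/d$.*

(i) *For each $y\in\mathbb G$, as $x\to\infty$,*

$$\frac{\eta(x+y)}{\eta(x)}\to e^{-\gamma y}\qquad\text{and}\qquad\frac{P(M>x+y)}{P(M>x)}\to e^{-\gamma y}.$$

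(ii) *For some $C<\infty$, as $x\to\infty$,*

$$e^{-C(\log x)^2}\le e^{\gamma x}\eta(x)\le x^{-\alpha+o(1)}.$$

(iii) *If $n,y\to\infty$ with $n^d\eta(y)\to\lambda\in(0,\infty)$, then $N(y,n)$ converges in law to* Poisson$(\lambda)$, *and $P(G_n\le y)\to e^{-\lambda}$.*

(iv) *Let $b_n=\inf\{x\ge0:\eta(x)\le n^{-d}\}$. If $\mathbb G=\mathbb R$, then*

$$P(G_n-b_n\le y)\to\exp(-e^{-\gamma y}),\qquad y\in\mathbb R.$$

*If $\mathbb G=h\mathbb Z$, then $\lambda_n=n^d\eta(b_n)$ lies in $[e^{-\gamma h}-o(1),1]$, and*

$$P(G_n-b_n\le y)-\exp(-\lambda_ne^{-\gamma y})\to0,\qquad y\in h\mathbb Z.$$

*In both cases $G_n/\log n\to d/\gamma$ a.s., and*

$$d\log n-C(\log\log n)^2\le\gamma b_n\le d\log n-(\alpha-o(1))\log\log n.$$

In particular $G_n-(d/\gamma)\log n\to-\infty$ in probability, in contrast with Section 2.

For percolation clusters, Madras [16] proved the ratio limit theorem by Kesten's method [13] of exchanging one local pattern for another. We also exchange patterns. The new difficulty is that a local change of the scores may replace the best animal by a quite different one, so the number of patterns on it is not under control. We therefore use patterns which grow with $x$. They are so rare that, with high probability, every occurrence in a large cube lies on the best animal. Yet they carry so much score that a high-scoring animal must have many of them.

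Two further ideas are adapted from the enumeration of lattice trees and animals. A lower bound of the form in (ii) was obtained for the number of lattice trees in [11], and the exponent $\alpha$ comes from the joining argument of [15].

**4. First estimates.** Distances are measured in the $\ell^1$ norm. The letters $c,C$ denote positive constants which may change from line to line, and estimates involving $x$ are asserted for all large $x$. Write $p(x)=P(M>x)$. Straight segments show that $EX\le\mu<0$. Hence $P(X<0)>0$ and, by (4), $\rho:=P(X>0)>0$.

In a graph with degrees at most $\Delta$, a vertex lies in at most $(e\Delta)^{m-1}$ connected sets of size $m$. So, with $\kappa=2de$,

$$Ee^{\theta_0W_m}\le\kappa^m. \tag{6}$$

Fix $\varepsilon>0$ with $\mu+2\varepsilon<0$. Then

$$P(W_m\ge-\varepsilon m)\le Ce^{-cm}. \tag{7}$$

Indeed, let $G_n'$ be the maximum formed from the scores $X_v+2\varepsilon$. By (3) there is a $C_0$ with $P(G_n'\le C_0\log n)\ge1/2$ for large $n$. Take $n=\lfloor e^{\varepsilon m/(2C_0)}\rfloor$. The cube $\Lambda_n$ contains at least $(n/4m)^d$ disjoint translates of $[-m,m]^d$. If one of them contains an animal with $m$ sites and score at least $-\varepsilon m$, then $G_n'\ge\varepsilon m>C_0\log n$. Thus $(1-P(W_m\ge-\varepsilon m))^{(n/4m)^d}\ge1/2$, which gives (7).

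By (7), almost surely each site lies in only finitely many animals of positive score. Hence the best animals referred to below exist.

We need a version of the inequality of van den Berg and Kesten [17].

LEMMA 2. *Let $\mathcal F_1,\dots,\mathcal F_j$ be families of animals, and let $Y_1,\dots,Y_j$ be independent, with $Y_i$ distributed as $\sup_{\xi\in\mathcal F_i}S(\xi)$. The supremum of $\sum_iS(\xi_i)$ over disjoint $\xi_i\in\mathcal F_i$ is stochastically dominated by $\sum_iY_i$.*

PROOF. By monotone convergence we may take the families finite. One site $v$ at a time, replace $X_v$ in the score of the $i$th animal by an independent copy $X_v^{(i)}$. At most one animal uses $v$. So, with the other variables fixed, the supremum changes from $a_0\vee\max_i(a_i+X_v)$ to $a_0\vee\max_i(a_i+X_v^{(i)})$, for some $a_i\in[-\infty,\infty)$. This is a stochastic increase, as one sees by retaining only the $i\ge1$ with the largest $a_i$. After all replacements, drop the requirement of disjointness. □

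LEMMA 3. *Equation (5) has a unique positive root $\gamma$, and $\gamma<\theta_0$. Moreover*

$$e^{-\gamma x-C(\log x)^2}\le p(x)\le x^Ce^{-\gamma x}, \tag{8}$$

*and there are constants $0<\delta<K$ such that*

$$P(\text{some animal }\xi\ni0\text{ has }S(\xi)>x\text{ and }|\xi|\notin[\delta x,Kx])\le e^{-(\gamma+c)x}. \tag{9}$$

PROOF. We define $\gamma$ as a decay rate and verify (5) at the end. Straight segments give $p(x)\ge e^{-Cx}$. By (7) we can therefore fix $K$ so that the probability that $0$ lies in an animal of positive score with more than $Kx$ sites is at most $e^{-\theta_0x}p(x)$.

For $z\in\mathbb Z^d$ with $z_1\ge0$, a *$z$-bridge* is an animal which contains $0$ and $z$ and lies in the slab $0\le v_1\le z_1$. Put

$$\beta(x)=\sup_zP(\text{some }z\text{-bridge has score}>x),\qquad x\ge0.$$

Every animal is a translate of a bridge. If it contains $0$ and has at most $Kx$ sites, there are at most $(2Kx+1)^{2d}$ choices for its two ends. Hence

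$$\beta(x)\le p(x)\le x^C\beta(x). \tag{10}$$

Joining bridges in adjacent slabs gives $\beta(x+x')\ge\beta(x)\beta(x')$. Since $\beta$ is positive and nonincreasing, $\gamma=-\lim x^{-1}\log\beta(x)$ exists, and $\beta(x)\le e^{-\gamma x}$ for all $x$. This proves the upper bound in (8).

For any $\delta>0$, (6) and (7) give $p(x)\le C\kappa^{\delta x}e^{-\theta_0x}+Ce^{-c\delta x}$, so $\gamma>0$. Next consider the animal formed by the sites $ie_1$, $0\le i<m$, and those of the sites $ie_1+e_2$ which have positive score. It shows that

$$Ee^{\theta M}\ge(Ee^{\theta X}\,Ee^{\theta X^+})^m\qquad\text{for all }m.$$

The product in parentheses exceeds $1$ at $\theta_0$, and hence at some $\theta\in(0,\theta_0)$. For this $\theta$ we have $Ee^{\theta M}=\infty$, so $\gamma<\theta_0$. Now fix $\delta\in(0,K)$ with $\kappa^\delta<e^{(\theta_0-\gamma)/2}$. Then (9) follows from (6) and the choice of $K$.

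For the lower bound write $Z_m(\theta)=Ee^{\theta W_m}$ and fix an integer $k$. Given an animal containing $0$, take a spanning tree rooted at $0$. As long as more than $2dk$ vertices remain, remove a minimal subtree of descendants having at least $k$ vertices. Each removed piece has between $k$ and $2dk$ vertices, and the final remainder contains $0$. The roots of the removed pieces, together with $0$, form a connected set in the graph which joins sites at distance at most $2dk$. If there are $j$ removed pieces, this set can thus be chosen in at most $(Ck^d)^j$ ways. Lemma 2 gives

$$Ee^{\theta M}\le\Big(\sum_{m\le2dk}Z_m(\theta)\Big)\sum_{j\ge0}\Big(Ck^d\sum_{m=k}^{2dk}Z_m(\theta)\Big)^j.$$

For $\gamma<\theta\le\theta_0$ the left side is infinite and each $Z_m(\theta)$ is finite, so the geometric series diverges. Letting $\theta\downarrow\gamma$, we find

$$\max_{k\le m\le2dk}Z_m(\gamma)\ge ck^{-d-1}. \tag{11}$$

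By (6) and (7), for $0<\theta\le\gamma$,

$$E\big(e^{\theta W_m};W_m\notin(c_1m,c_2m]\big)\le e^{-\theta\varepsilon m}+Ce^{(\gamma c_1-c)m}+\kappa^me^{-(\theta_0-\gamma)c_2m}. \tag{12}$$

Fix $c_1>0$ small and $c_2$ large, so that this decays exponentially. By (11) and (12), for each large $k$ there is a $y\in[c_1k-1,2dc_2k]$ with $e^{\gamma y}p(y)\ge k^{-C}$. Taking $k=\lfloor x/(4dc_2)\rfloor$ and using (10), we obtain $y\in[cx,x/2]$ with $e^{\gamma y}\beta(y)\ge x^{-C}$. Therefore

$$e^{\gamma x}\beta(x)\ge x^{-C}e^{\gamma(x-y)}\beta(x-y).$$

After $O(\log x)$ iterations the argument of $\beta$ is bounded, and the lower bound in (8) follows.

Finally, (8) and (12) show that $Z_m(\theta)$ decays exponentially for $0<\theta<\gamma$, and that $Z_m(\gamma)\le m^C$ for large $m$. For $\theta\ge\gamma$, (11) and (12) give $Z_m(\theta)\ge m^{-C}e^{(\theta-\gamma)c_1m}$ for infinitely many $m$. So $\gamma$ is the unique positive root of (5). □

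By (8), $Ee^{(\gamma-1/x)M}\le x^C$. Lemma 2 therefore gives, for all $j\ge1$, all sites $v_1,\dots,v_j$ and all $u>0$,

$$P\Big(\text{there are disjoint animals }\xi_i\ni v_i\text{ with }\sum_{i\le j}S(\xi_i)>u\Big)\le x^{Cj}e^{-(\gamma-1/x)u}. \tag{13}$$

Let $\Gamma=[-x^3,x^3]^d\cap\mathbb Z^d$. Let $\Omega_x$ be the event that all animals which meet $\Gamma$ and have score greater than $x$ have size in $[\delta x,Kx]$, and that no two of them are disjoint. By (9) and (13),

$$P(\Omega_x^c)\le e^{-(\gamma+c)x}. \tag{14}$$

For a cube $A$, let $M_A$ be the supremum of the scores of the animals which meet $A$.

LEMMA 4. *Fix $C_1>1$. Uniformly over cubes $A$ with side between $x^2/C_1$ and $C_1x^2$,*

$$P(M_A>x)\sim|A|\,\eta(x).$$

PROOF. We may assume $0\in A$. On $\Omega_x$ at most one peak with score greater than $x$ meets $A$, so

$$|A|\eta(x)\le P(M_A>x)+|A|P(\Omega_x^c).$$

On $\Omega_x\cap\{M_A>x\}$, the best animal meeting $\Gamma$ lies within distance $2Kx$ of $A$. It is then contained in $\Gamma$, and so is a peak. Thus

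$$P(M_A>x)\le(1+o(1))|A|\eta(x)+P(\Omega_x^c).$$

Since $P(M_A>x)\ge p(x)$, both error terms are negligible by (8) and (14). □

Lemma 4 and (8) prove the lower bound in Theorem 1(ii). The next lemma supplies the pieces used in our constructions.

LEMMA 5. *For each large $t$ there is an integer $\ell\in[ct^{1/d},Kt]$ with the following property. The probability that the box $[0,\ell-1]\times[-Kt,Kt]^{d-1}$ contains an animal through $0$ and $(\ell-1)e_1$ with score greater than $t$ lies between $e^{-\gamma t-C(\log t)^2}$ and $e^{-\gamma t}$.*

PROOF. The probability is at most $\beta(t)\le e^{-\gamma t}$. By (8) and (9), with probability at least $p(t/2)/2$ the origin lies in an animal with score greater than $t/2$ and size in $[\delta t/2,Kt/2]$. Its projection on some axis has at least $(\delta t/2)^{1/d}$ points. By symmetry and a union bound over the two ends, there is a $z$ with $(\delta t/2)^{1/d}\le z_1+1\le Kt/2$ such that, with probability at least $t^{-C}p(t/2)$, some $z$-bridge with at most $Kt/2$ sites has score greater than $t/2$. Intersect this event with its mirror image in the hyperplane $v_1=z_1+1/2$, which is independent of it, and take $\ell=2z_1+2$. □

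We call any image of this box under a lattice symmetry a *$t$-box*. Its *axis* is the image of the segment from $0$ to $(\ell-1)e_1$, and the box is *linked* if it contains an animal as in the lemma.

**5. The ratio limit.** Theorem 1(i) follows from the next result. Take $A=\{0\}$ for $M$, and take $A$ of side $\lceil x^2\rceil$ and apply Lemma 4 for $\eta$.

PROPOSITION 6. *Fix $C_1>1$ and $y\in\mathbb G$. Uniformly over cubes $A\ni0$ of side at most $C_1x^2$,*

$$P(M_A>x+y)/P(M_A>x)\to e^{-\gamma y}.$$

PROOF. *Step 1: switches.* For a cube $Q$ of side $s\ge3$, let $\partial Q$ be the set of its sites which have a neighbor outside $Q$, and let $Q^\circ=Q\setminus\partial Q$. Since $d\ge2$, the set $\partial Q$ is connected. Put

$$V(Q)=\max\{S(\zeta):\zeta\subset Q^\circ,\ \zeta\cup\partial Q\text{ is connected}\},$$

where $\zeta=\emptyset$ is allowed. Let $\mathcal D$ be the set of differences $u_1-u_0$, where $u_0\ne u_1$ lie in the support of $V(Q)$ for the same $s$.

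The set $\mathcal D$ is symmetric, and the group it generates is dense in $\mathbb G$. Indeed, for $s=3$ the variable $V(Q)$ has the law of $X^+$, so $\mathcal D$ contains every positive point $a$ of the support of $X$. Let $-a'$ be a negative point of the support, and take $s\ge5$ with $(s-4)^da>a'$. If all scores in $Q^\circ$ equal $a$, then $V(Q)=(s-2)^da$. If those in the outer layer of $Q^\circ$ are changed to $-a'$, then $V(Q)=(s-4)^da-a'$. Both values lie in the support of $V(Q)$, by continuity. So $a'$ belongs to the group generated by $\mathcal D$.

For now, fix $y=u_1-u_0\in\mathcal D$ and the corresponding $s$. Let $I_0,I_1$ be disjoint closed intervals of length $\tau>0$ centered at $u_0,u_1$. If $\mathbb G=h\mathbb Z$, take $\tau=0$ instead. Then $q_i=P(V(Q)\in I_i)>0$.

*Step 2: marked blocks.* Put

$$t=\log\log x,\qquad J=\Big\lceil\frac{(3d+1)\log x}{\gamma t}\Big\rceil,\qquad w=Jt,\qquad L=\lfloor(\log x)^{2/(2d-1)}\rfloor.$$

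Then $L^{d-1}=o(\log x)$, $J(\log t)^2=o(\log x)$ and $J=o((L/t)^d)$.

Partition $\mathbb Z^d$ into *blocks*, the translates of $B=[0,L-1]^d$ by $L\mathbb Z^d$. In $B$ place the *switch* $Q=[1,s]^d$, which is adjacent to $\partial B$. Also place $J$ disjoint $t$-boxes in $B\setminus(\partial B\cup Q)$, arranged end to end in rows parallel to $e_1$, with each row starting next to the face $v_1=0$. There is room for them because $J=o((L/t)^d)$. Use the same layout in every block.

A block is *marked, of type $i$*, if all scores on $\partial B\cup\partial Q$ are positive, all its $t$-boxes are linked, and $V(Q)\in I_i$. These conditions involve disjoint sets of sites. A marked block contains an animal which includes $\partial B$ and has score greater than $w$. By Lemma 5, the probability $\pi$ that a block is marked satisfies

$$e^{-\gamma w}x^{-o(1)}\le\pi\le e^{-\gamma w}\le x^{-3d-1}. \tag{15}$$

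Let $\nu_i$ be the number of marked blocks of type $i$ contained in $\Gamma$, and let $\nu=\nu_0+\nu_1$. These counts make no reference to the best animal.

*Step 3: there are many marked blocks.* With $k=\lfloor x^{1/4}\rfloor$, we claim that

$$P(M_A>x,\ \nu<k)=o(p(x)). \tag{16}$$

By (14) we may work on $\Omega_x$. Let $\xi^*$ be the best animal meeting $A$; it has at least $\delta x$ sites. A site is determined by the two lines through it parallel to $e_1$ and $e_2$. So for $i=1$ or $i=2$, the animal $\xi^*$ meets at least $(\delta x)^{1/2}$ lines parallel to $e_i$. It then meets at least $m=\lceil(\delta x)^{1/2}L^{1-d}\rceil$ *columns*, that is, doubly infinite rows of blocks parallel to $e_i$. Fix $i$, and let $\mathcal E$ be the part of $\Omega_x\cap\{M_A>x,\nu<k\}$ on which this happens.

For a site $v$, let $B(v)$ be the block which follows that of $v$ in direction $e_i$. The *stem* of $v$ consists of those sites $v+e_i,v+2e_i,\dots$ which lie in the block of $v$. Let $\Sigma$ be a set of $k$ sites, in distinct columns and within distance $Kx$ of $A$. Let $R$ be the union of the stems and the blocks $B(v)$, $v\in\Sigma$. Define two events.

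- $F_\Sigma$: some animal with score greater than $x$ meets $A$, contains $\Sigma$ and avoids $R$; and fewer than $k$ of the blocks in $\Gamma$ which avoid $R$ are marked.
- $H_\Sigma$: all scores on the stems are positive, and all the blocks $B(v)$, $v\in\Sigma$, are marked.

These depend on the scores outside and inside $R$, respectively, and $P(H_\Sigma)\ge(\rho^L\pi)^k$. On $\mathcal E$, choose in each column met by $\xi^*$ a site of $\xi^*$ with largest $i$th coordinate. Then $F_\Sigma$ occurs for every set $\Sigma$ of $k$ chosen sites. Hence $\sum_\Sigma P(F_\Sigma)\ge\binom mkP(\mathcal E)$.

On $F_\Sigma\cap H_\Sigma$ we have $M_A>x+kw$ and $\nu<3k$. The blocks $B(v)$ are among the marked blocks in $\Gamma$, and each of them leaves $L^d$ choices for $v$. So a configuration belongs to at most $\binom{3k}kL^{dk}\le(8L^d)^k$ of these events. By (8),

$$(m/k)^kP(\mathcal E)(\rho^L\pi)^k\le(8L^d)^k|A|\,p(x+kw)\le(8L^d)^kx^Ce^{-\gamma x-\gamma kw}.$$

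Now $m/k=x^{1/4-o(1)}$ and $\rho^L=x^{-o(1)}$. By (15), $P(\mathcal E)\le e^{-\gamma x-k}$, and (16) follows from the lower bound in (8).

*Step 4: changing the switches.* Let $\mathcal G$ be the part of $\Omega_x\cap\{M_A>x,\nu\ge k\}$ on which $\xi^*$ meets every marked block in $\Gamma$. By independence, the probability that a given block is marked, and is avoided by some animal which meets $A$ and has score greater than $x$, is at most $\pi P(M_A>x)$. There are $O(x^{3d})$ blocks in $\Gamma$. So (14)–(16) give

$$P(\mathcal G)\sim P(M_A>x). \tag{17}$$

Suppose $\mathcal G$ occurs, and let $B\subset\Gamma$ be a marked block with switch $Q$. Since $\xi^*$ meets $B$ and is too large to fit inside it, it meets $\partial B$. The set $\partial B\cup\partial Q$ is connected and has positive scores, so by optimality it is contained in $\xi^*$. It follows that $\xi^*\cap Q$ and $\xi^*\setminus Q^\circ$ are connected, and that $S(\xi^*\cap Q^\circ)\le V(Q)$. Moreover $\xi^*\setminus Q^\circ$ still meets $A$: if $A$ meets $Q^\circ$, then it meets $\partial Q$, because $0\in A\setminus Q^\circ$.

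Now alter the scores inside $j$ switches so that their blocks change from type 0 to type 1. Replace the part of $\xi^*$ inside each of them by the new maximizer in the definition of $V(Q)$. This shows that $M_A>x+j(y-\tau)$ in the new configuration.

For a set $\mathcal B$ of $j$ blocks in $\Gamma$, let $T^i_{\mathcal B}$ be the event that they are all marked of type $i$. Then $P(T^1_{\mathcal B})=(q_1/q_0)^jP(T^0_{\mathcal B})$. Resampling the interiors of their switches, conditionally on $V(Q)\in I_1$, takes $P(\cdot\mid T^0_{\mathcal B})$ to $P(\cdot\mid T^1_{\mathcal B})$. So for every $l\ge0$,

$$(q_1/q_0)^jP(\mathcal G,\,T^0_{\mathcal B},\,\nu_1=l)\le P(M_A>x+j(y-\tau),\,T^1_{\mathcal B},\,\nu_1=l+j).$$

Sum over $\mathcal B$, divide by $\binom{l+j}j$, and sum over $l$, to get

$$E\left[\Big(\frac{q_1}{q_0}\Big)^j\binom{\nu_0}j\binom{\nu_1+j}j^{-1};\ \mathcal G\right]\le P(M_A>x+j(y-\tau)). \tag{18}$$

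The same inequality holds with the two types interchanged and $y$ replaced by $-y$.

*Step 5: conclusion.* Fix $\sigma>0$, and use the interchanged form of (18) with $j=\lceil(\log x)^3\rceil$. Its right side is at most $x^Ce^{-\gamma x+\gamma j(y+\tau)}$. On the part of $\mathcal G$ where

$$\nu_1q_0>e^{\gamma(y+\tau)+2\sigma}\nu_0q_1,$$

we have $\nu_1\ge ck$, so $j=o(\nu_1)$. The integrand there is at least

$$\Big(\frac{q_0(\nu_1-j)}{q_1(\nu_0+j)}\Big)^j\ge e^{\gamma j(y+\tau)+\sigma j}.$$

This part of $\mathcal G$ therefore has probability at most $x^Ce^{-\gamma x-\sigma j}$, which is $o(p(x))$ by (8). On the rest of $\mathcal G$ we have $\nu_0\ge ck$ and

$$\frac{q_1\nu_0}{q_0(\nu_1+1)}\ge(1-o(1))e^{-\gamma(y+\tau)-2\sigma}.$$

Apply (18) with $j=1$, use (17), and let $\sigma\downarrow0$. We obtain

$$\liminf_{x\to\infty}\ \inf_A\frac{P(M_A>x+y-\tau)}{P(M_A>x)}\ge e^{-\gamma(y+\tau)},\qquad y\in\mathcal D. \tag{19}$$

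Since $C_1$ is arbitrary, we may shift $x$ by constants and multiply finitely many of these inequalities. If $\mathbb G=h\mathbb Z$, then $\tau=0$ and every $y\in\mathbb G$ is a finite sum of elements of $\mathcal D$. If $\mathbb G=\mathbb R$, approximate $y$ strictly from above by such sums, take $\tau$ small, and use the monotonicity of the tail. In both cases (19) holds with $\tau=0$ for every $y\in\mathbb G$. Applying this to $-y$, with $x+y$ in place of $x$, gives the matching upper bound. □

**6. Cramér's constant is zero.** We now prove the upper bound in Theorem 1(ii). Two high-scoring animals can be joined in about $x^\alpha$ relative positions. The work lies in showing that these give essentially different configurations. Put

$$U(x)=e^{\gamma x}\eta(x),\qquad r=\lceil\log x\,(\log\log x)^2\rceil,\qquad D=5r.$$

Note that $e^{-cr}$ decays faster than any power of $x$.

Call a site $v$ *active* if it belongs to an animal $\zeta$ which lies within distance $r$ of $v$ and has $|\zeta|\ge r/2$ and $S(\zeta)\ge-\varepsilon|\zeta|$. By (7), this has probability at most $e^{-cr}$. Call an animal *tight* if all its sites are active and every active site in $\Gamma$ is within distance $r$ of it.

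LEMMA 7. *Uniformly for $u\in[x,3x]$, outside an event of probability at most $e^{-\gamma u-cr}$, every animal which meets $\Gamma$ and has score greater than $u$ is tight and has size in $[\delta u,Ku]$.*

PROOF. The claim about size follows from (9), so consider only animals $\xi$ of that size. If an active site $v\in\Gamma$ is at distance more than $r$ from $\xi$, then $\xi$ avoids the scores which determine whether $v$ is active. By independence and (8), this has total probability at most $x^Ce^{-\gamma u-cr}$.

Now suppose that $v\in\xi$ is not active. Let $\zeta_i$ be the set of sites reached from $v$ in at most $i$ steps within $\xi$. For $i\le r$ we have $i\le|\zeta_i|\le(2r+1)^d<|\xi|$. By multiplying the ratios $|\zeta_{i+1}|/|\zeta_i|$, we find an $i\in[r/2,r)$ such that, with $m=|\zeta_i|$,

$$|\zeta_{i+1}\setminus\zeta_i|\le Cm(\log r)/r.$$

Each component of $\xi\setminus\zeta_i$ meets $\zeta_{i+1}\setminus\zeta_i$, so the number $j$ of components satisfies $j\log x=o(m)$. Since $v$ is not active, their total score exceeds $u+\varepsilon m$. For fixed $v,m,j$, (13) bounds the probability of this by

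$$(2r+1)^{dj}x^{Cj}e^{-(\gamma-1/x)(u+\varepsilon m)}\le e^{-\gamma u-\gamma\varepsilon m/2}.$$

Here $m\ge r/2$, and there are at most $x^C$ choices of $(v,m,j)$. □

LEMMA 8. *Fix $\alpha'\in(0,\alpha)$. If $x$ is large and $U(x)\ge1/x$, then $U(u)\ge x^{\alpha'}U(x)^2$ for some $u\in[2x,3x]$.*

PROOF. *Step 1: pairs of nearby animals.* Call $\xi$ *isolated* if

- $S(\xi)>x$ and $|\xi|\in[\delta x,Kx]$;
- all its sites are active, and no site at distance $r+1$ from it is active;
- it is the best of the animals lying within distance $r$ of it.

This depends only on the scores within distance $2r+1$ of $\xi$. If two isolated animals meet, then by the second condition each lies within distance $r$ of the other, and by the third they coincide. On $\Omega_x$, a tight peak with first site $0$ and score greater than $x$ is isolated. Since $U(x)\ge1/x$, Lemma 7 and (14) give

$$\sum_{\xi\text{ with first site }0}P(\xi\text{ is isolated})\ge\eta(x)/2.$$

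Suppose $\xi,\xi'$ have at least $\delta x$ sites. Then so does the set of differences $\xi-\xi'$. By the Loomis–Whitney inequality [14], a set of at least $\delta x$ sites meets at least $(\delta x)^\alpha$ lines parallel to some coordinate axis. On each such line the function $z\mapsto\operatorname{dist}(\xi,\xi'+z)$ vanishes somewhere, is unbounded, and changes by at most 1 at each step. So it equals $D$ for at least $(\delta x)^\alpha$ values of $z$.

Let $A\ni0$ be a cube of side $\lceil x^2\rceil$. Let $Y$ count the ordered pairs $(\xi,\xi')$ of isolated animals at distance $D$, with the first site of $\xi$ in $A$. Since $D>4r+2$, independence gives $EY\ge|A|(\delta x)^\alpha\eta(x)^2/4$. Distinct isolated animals are disjoint, so $Y\le x^C$, and $Y\ge3$ requires three disjoint animals with scores greater than $x$. By (13), $E(Y;Y\ge3)\le x^Ce^{-3\gamma x}$. Hence

$$P(Y\ge1)\ge c|A|x^\alpha\eta(x)^2. \tag{20}$$

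*Step 2: joining a pair.* For a pair of sites $a=(a_1,a_2)$ at distance $D$, define its *lens* as $\{v:|v-a_1|<D,\ |v-a_2|<D\}$. Choose a shortest path from $a_1$ to $a_2$ made of at most $d$ straight legs. In this proof take

$$t=(\log x)^{1/2},\qquad J=\lfloor(D-C_2t)/\ell\rfloor,\qquad w=Jt,$$

with $\ell$ as in Lemma 5. For a suitable constant $C_2$ we can place $J$ $t$-boxes whose axes are disjoint segments of the legs, each more than $2dKt$ from the ends of its leg. Every site of a box is within $dKt$ of its axis. Since the path is a shortest one, the boxes are disjoint, lie in the lens, and meet the path only in their axes. They leave $O(t)$ sites of the path uncovered.

Let $H_a$ be the event that all these boxes are linked and that the uncovered sites of the path, other than $a_1$ and $a_2$, have positive scores. On $H_a$ the lens contains an animal $\chi$ which is adjacent to $a_1$ and $a_2$ and has $S(\chi)>w$. By Lemma 5, $cr\le w=o(x)$ and

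$$J(\log t)^2\le Cr\,t^{-1/d}(\log t)^2=o(\log x).$$

Therefore

$$P(H_a)\ge e^{-\gamma w}x^{-o(1)}. \tag{21}$$

Let $F_a$ be the event that there are animals $\xi_1\ni a_1$ and $\xi_2\ni a_2$ at distance $D$ from each other, both with score greater than $x$. Such animals avoid the lens, so $F_a$ is independent of $H_a$.

Let $A'$ be the cube obtained by enlarging $A$ by $\lceil Kx\rceil$ in each direction, and let $a$ range over the pairs with $a_1\in A'$. Then $\sum_aP(F_a)\ge P(Y\ge1)$. On $F_a\cap H_a$ the animal $\Xi=\xi_1\cup\chi\cup\xi_2$ shows that $M_{A'}>u:=2x+w$.

*Step 3: the joint is essentially unique.* Discard the exceptional event of Lemma 7 at level $u$. Discard also the event that two disjoint animals meeting $\Gamma$ have total score greater than $u+w$. By (13) and $w\ge cr$, the discarded probability is at most $e^{-\gamma u-cr}$.

Suppose that $F_a\cap H_a$ and $F_{a'}\cap H_{a'}$ both occur, with $|a_1-a_1'|>3D$. Let $\Xi$ and $\Xi'=\xi_1'\cup\chi'\cup\xi_2'$ be the corresponding animals. Both are tight and contained in $\Gamma$, so each lies within distance $r$ of the other.

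Since $\operatorname{dist}(\chi,\chi')>r$, every site of $\chi'$ is within $r$ of $\xi_1\cup\xi_2$. As $\chi'$ is connected and $D>2r+1$, it lies within $r$ of just one of them, say $\xi_1$. Thus $\chi\cup\xi_2$ is at distance more than $r$ from $\chi'$. By the same argument, $\chi\cup\xi_2$ lies within $r$ of just one of $\xi_1',\xi_2'$, say $\xi_2'$. Then $\chi\cup\xi_2$ and $\chi'\cup\xi_1'$ are disjoint animals with total score greater than $2x+2w=u+w$, which we have excluded.

So, outside the discarded event, at most $(Cr)^{2d}$ of the events $F_a\cap H_a$ occur. With (20) and (21) this gives

$$|A|\,x^{\alpha-o(1)}U(x)^2e^{-\gamma u}\le\sum_aP(F_a\cap H_a)\le(Cr)^{2d}P(M_{A'}>u)+x^Ce^{-\gamma u-cr}.$$

The last term is negligible, because $U(x)\ge1/x$. By Lemma 4, $P(M_{A'}>u)\sim|A|\eta(u)$, and the result follows. □

PROOF OF THE UPPER BOUND IN (ii). Fix $\alpha'\in(0,\alpha)$ and put $g(x)=x^{\alpha'}U(x)$. If $x$ is large and $g(x)\ge2$, Lemma 8 gives a $u\in[2x,3x]$ with $g(u)\ge g(x)^2$. Iterating, we find $x_j\le3^jx$ with $g(x_j)\ge2^{2^j}$. But $\eta\le p$, so $g$ grows at most polynomially by (8). Hence $g(x)<2$ for all large $x$. Since $\alpha'$ is arbitrary, the bound follows. □

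**7. The limit laws.**

PROOF OF (iii). By (ii), $n^d=e^{\gamma y+o(y)}$. Call an animal with at most $Ky$ sites a *local peak* if it is better than every other animal with at most $Ky$ sites that meets it. Let $I_v$ be the indicator that $v$ is the first site of a local peak with score greater than $y$.

The variable $I_v$ differs from the corresponding indicator for peaks only if an animal with score greater than $y$ and more than $Ky$ sites comes within distance $Ky$ of $v$. By (9), this has probability at most $e^{-(\gamma+c)y}$. So $\sum_{v\in\Lambda_n}I_v$ equals $N(y,n)$ with probability tending to 1, and its mean tends to $\lambda$.

Each $I_v$ is independent of $(I_{v'}:|v'-v|>4Ky)$. By the Chen–Stein bound ([2], Theorem 1), the total variation distance between the law of $\sum_{v\in\Lambda_n}I_v$ and the Poisson law with the same mean is at most

$$2\sum_{v\in\Lambda_n}\ \sum_{|v'-v|\le4Ky}\big(EI_v\,EI_{v'}+\mathbf 1_{\{v'\ne v\}}E(I_vI_{v'})\big).$$

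Distinct local peaks are disjoint, so by (8) and (13) this is at most $n^dy^Ce^{-2\gamma y}\to0$. This proves the Poisson limit.

The probability that an animal with score greater than $y$ meets $\partial\Lambda_n$ is at most $Cn^{d-1}p(y)\to0$. Outside this event, every such animal which meets $\Lambda_n$ is contained in $\Lambda_n$, and the best of them is a peak. There the events $\{G_n>y\}$ and $\{N(y,n)\ge1\}$ coincide, so $P(G_n\le y)\to e^{-\lambda}$. □

PROOF OF (iv). The function $\eta$ is positive, nonincreasing and right continuous, so $b_n\to\infty$. For each $\tau>0$ and all large $n$,

$$\eta(b_n)\le n^{-d}<\eta(b_n-\tau).$$

By (i), $\lambda_n=n^d\eta(b_n)$ tends to 1 if $\mathbb G=\mathbb R$, and lies in $[e^{-\gamma h}-o(1),1]$ if $\mathbb G=h\mathbb Z$. Also $n^d\eta(b_n+y)\sim\lambda_ne^{-\gamma y}$ for $y\in\mathbb G$. Both limit laws now follow from (iii), applied along subsequences on which $\lambda_n$ converges. Since

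$$\gamma b_n=d\log n+\log U(b_n)+O(1),$$

the bounds on $b_n$ follow from (ii).

Finally, for large $y$, a union bound and (9) applied in disjoint cubes give

$$P(G_n>y)\le n^dp(y),\qquad P(G_n\le y)\le(1-p(y)/2)^{\lfloor n/(3Ky)\rfloor^d}.$$

Fix $\sigma\in(0,1)$, and take $y=(1+\sigma)(d/\gamma)\log n$ in the first bound and $y=(1-\sigma)(d/\gamma)\log n$ in the second. By (8), both are summable along $n=2^k$. The Borel–Cantelli lemma and the monotonicity of $G_n$ give $G_n/\log n\to d/\gamma$ a.s. □

REMARK 9. The proof of Lemma 3, with Lemma 4, shows that every interval $[x,Cx]$ with $x$ large contains a $y$ for which $e^{\gamma y}\eta(y)\ge y^{-C}$. So the polynomial form of the upper bound in (ii) cannot be improved, although the exponent $\alpha$ need not be optimal. We do not know whether $e^{\gamma x}\eta(x)$ is asymptotic to a multiple of a power of $x$.
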